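\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\Fit}{\mathrm{F}}
\newcommand{\Lay}{\mathrm{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\begin{document}

\title[Blocks with transitive fusion systems: a short proof]
{Blocks with transitive fusion systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ethelyi, Kessar, K\"ulshammer and Sambale showed that if a $p$-block has only one
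class of nontrivial subsections, then its defect groups are elementary abelian or
extraspecial of order $p^3$. We give a short proof of their theorem. It still relies on
the classification of the finite simple groups, but it uses neither the block theory of
finite reductive groups, nor the classification of transitive linear groups, nor a
computer.
\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system $\cF$ on a finite $p$-group $P$ (see \cite{AKO}) is called
\textit{transitive} if all elements of $P\setminus\{1\}$ are conjugate in $\cF$. The
following problem goes back to K\"ulshammer, Navarro, Sambale and Tiep.

\begin{con}[see \cite{KNST,HKKS}]\label{conj}
A finite $p$-group which carries a transitive fusion system is elementary abelian or
extraspecial of order $p^3$.
\end{con}

This is known for fusion systems of finite groups \cite{KNST} and for $p$-groups of rank
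$2$ \cite{GLXY}. H\'ethelyi, Kessar, K\"ulshammer and Sambale proved it for fusion systems
of blocks, and the purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem~1.2]{HKKS}}]\label{main}
Let $B$ be a $p$-block of a finite group $G$, with defect group $P$ and fusion system
$\cF$ on $P$. If $\cF$ is transitive, then $P$ is elementary abelian or extraspecial of
order $p^3$.
\end{thm}

The proof in \cite{HKKS} depends on Hering's classification of transitive linear groups,
on computations with GAP, and on the results of \cite{KNST} and \cite{NT} for blocks of
full defect. For groups of Lie type it also needs the Fong--Srinivasan theory, the
Bonnaf\'e--Rouquier equivalences, and the work of Enguehard and of Kessar and Malle on
blocks at bad primes. None of these is used here, nor is any result of \cite{HKKS}.

We keep the reduction to a simple group $S$ from \cite{HKKS} (see also \cite{KS}). After
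that we need only textbook properties of defect groups, chiefly that $P$ is a Sylow
subgroup of the centraliser of a $p'$-element. Classical groups then yield to linear
algebra. The exceptional groups, which occupy Sections~5 and~6 of \cite{HKKS}, are all
excluded by one count: the number of roots which are nontrivial on an element of
$P\setminus\{1\}$ is a positive multiple of $2|P|/p$. In a counterexample this number
would be at least $250$, whereas $E_8$ has $240$ roots. For the sporadic groups we quote
the known centralisers of elements of prime order.

The inclusion $\Z(P)\le P'$ and the use of elements of order $p^2$ in $C_p\wr C_p$ are
also taken from \cite{HKKS}. The count of roots comes from averaging a character over
$P$. This is a familiar device for elementary abelian subgroups of algebraic groups (see
for instance \cite{Gr}); we apply it to the whole nonabelian defect group.

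\section{Saturated fusion systems}

We need only one result on abstract fusion systems. Small $3$-groups are treated in
\cite{HKKS} by reference to \cite[Chapter~15]{Sa}; we give a direct argument.

\begin{pro}\label{fusion}
Let $\cF$ be a transitive fusion system on a nonabelian $p$-group $P$. Then $P$ has
exponent $p>2$, and $\Z(P)\le P'$. If $p=3$ and $|P|\ne 3^3$, then $|P|\ge 3^6$.
\end{pro}

\begin{proof}
All nontrivial elements of $P$ have the same order. So $P$ has exponent $p$, and $p>2$
since $P$ is nonabelian. Put $Z=\Z(P)$. Subgroups of $Z$ are fully centralised. Hence,
for $1\ne u\in P$ and $1\ne z\in Z$, the extension axiom gives a morphism
\begin{equation}\label{ext}
\varphi\colon \Ce_P(u)\longrightarrow P \quad\text{in $\cF$ with}\quad \varphi(u)=z.
\end{equation}
In particular $\Aut(P)$ is transitive on $Z\setminus\{1\}$. As $Z\cap P'\ne 1$, it
follows that $Z\le P'$.

Now suppose that $p=3$ and $3^3<|P|<3^6$. A group of exponent $3$ has class at most $3$
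and satisfies the law $[a,b,b]=1$ (see \cite[\S III.6]{Hu}). Thus $[a,b,c]$ is trilinear
and alternating. If $[a,b,c]\ne1$, then $[a,b]$, $[b,c]$, $[c,a]$ are independent modulo
$Z$, as one sees by taking commutators with $c$, $a$, $b$. This would give
$|P'|\ge 3^4$ and $|P|\ge 3^6$. Therefore $P'=Z$. Moreover $|P:Z|\ge 3^3$, since
otherwise $P'$ is cyclic and $|P|=3^3$.

If $|Z|=3$, then $P$ is extraspecial of order $3^5$, and $\Ce_P(u)'=Z$ for
$u\in P\setminus Z$. The injective map $\varphi$ in \eqref{ext} then sends $Z$ onto $Z$
and $u$ into $Z$, which is absurd.

So $|Z|=9$ and $|P:Z|=27$. The commutator map $\Lambda^2(P/Z)\to Z$ has a nonzero
kernel, and in dimension $3$ every element of the exterior square is decomposable. Hence
$P$ has an abelian subgroup $A$ of index $3$. It is unique, because two such subgroups
would meet in a central subgroup of index $9$. For $u\in P\setminus A$ we have
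$\Ce_P(u)=\langle u\rangle Z$.

The subgroup $A$ is characteristic but not strongly closed. By Alperin's fusion theorem
\cite[Theorem~I.3.5]{AKO} there is an essential subgroup $E\ne A$. Being centric, $E$
contains $Z=P'$ and does not lie in $A$. The group $T=\Aut_P(E)$ is a Sylow $3$-subgroup
of $\Aut_\cF(E)$, and it is not normal since $\Out_\cF(E)$ has a strongly $3$-embedded
subgroup. As $T$ acts trivially on $Z$ and on $E/Z$, there must be some
$\alpha\in\Aut_\cF(E)$ with $\alpha(Z)\ne Z$. For $u\in E\setminus A$ we obtain
$Z<\Z(E)\le\langle u\rangle Z$. Hence $u\in\Z(E)$, and $E=\langle u\rangle Z$ is
elementary abelian of order $27$.

Now $T\cong P/E$ has order $9$, so it consists of all automorphisms of $E$ which are
trivial on $Z$ and on $E/Z$. Consequently $\alpha T\alpha^{-1}$ contains a transvection
$\tau$ with $\Ce_E(\tau)=\alpha(Z)$ and $[E,\tau]=Z\cap\alpha(Z)$. The $3$-element $\tau$
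normalises $Z$ and hence $T$, but it does not lie in $T$. This contradicts
$T\in\Syl_3(\Aut_\cF(E))$.
\end{proof}

\section{Blocks}\label{blocks}

By a defect group of a finite group $H$ we mean a defect group $P$ of some $p$-block $b$
of $H$. The following facts are standard (see \cite[Chapter~5]{NaTs}).
\begin{itemize}
\item[(D1)] $\Oo_p(H)\le P$, and $P\in\Syl_p(\Ce_H(x))$ for some $p'$-element $x\in H$.
\item[(D2)] If $z\in\Z(P)$, then $P$ is a defect group of $\Ce_H(z)$.
\item[(D3)] If $N\trianglelefteq H$, then $P\cap N$ is a defect group of a block of $N$
covered by $b$.
\item[(D4)] If $Z$ is a central $p$-subgroup of $H$, then $P/Z$ is a defect group of
$H/Z$.
\end{itemize}
We record some well-known consequences; for part (iii) compare \cite{Hum}.

\begin{lem}\label{defect}
Let $X=H/Z$, where $Z$ is a central $p'$-subgroup of $H$, and let $P\le X$ be the image
of a defect group of $H$.
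\begin{enumerate}
\item We have $P\in\Syl_p(\Ce_X(x))$ for some $p'$-element $x\in X$.
\item If $\Fit^*(\Ce_X(z))$ is a $p$-group for some $z\in\Z(P)$, then $P\in\Syl_p(X)$.
\item If $X$ is simple of Lie type in characteristic $p$ and $P\ne 1$, then
$P\in\Syl_p(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
If a $p$-element of $H$ commutes with an element modulo $Z$, then it commutes with that
element. So (i) follows from (D1). In the same way (D1) and (D2) give
$\Oo_p(\Ce_X(z))\le P$ for $z\in\Z(P)$. Under the hypothesis of (ii), the element
$x\in\Ce_X(z)$ therefore centralises $\Fit^*(\Ce_X(z))$ and so lies in this $p$-group.
Hence $x=1$, which proves (ii). In (iii), the group $\Fit^*(\Ce_X(z))$ is a $p$-group for
every $z$ of order $p$, by the Borel--Tits theorem \cite[Corollary~3.1.4]{GLS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $P$ is a counterexample. Since $P$ has exponent $p$, it is nonabelian of
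order at least $p^4$. Among all groups having a block with fusion system $\cF$, choose
$G$ with $|G:Z_0|$ minimal, where $Z_0=\Oo_{p'}(\Z(G))$.

Let $b$ be a block of a normal subgroup $N$ which is covered by $B$. We recall the two
Fong reductions \cite[Proposition~IV.6.3 and Theorem~IV.6.6]{AKO}. First, $\cF$ is the
fusion system of a block of the stabiliser of $b$ in $G$. So $b$ is $G$-stable by
minimality. Secondly, if the stable block $b$ has defect zero, then $\cF$ is the fusion
system of a block of a central extension of $G/N$ by a $p'$-group. If $P\cap N=1$, then
by (D3) this applies to $NZ_0$, and minimality gives $N\le Z_0$. If $P\cap N\ne 1$, then
$P\le N$, because the nontrivial elements of $P$ are conjugate in $G$. Thus every normal
subgroup of $G$ lies in $Z_0$ or contains $P$.

If $\Oo_p(G)\ne 1$, then $P=\Oo_p(G)$ by (D1), and the normal subgroup $\Z(P)$ violates
this alternative. Hence $\Fit(G)=Z_0$. It follows that the layer $\Lay(G)$ is nontrivial
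and contains $P$. By (D3), $P$ is a defect group of $\Lay(G)$. The layer is the quotient
of the direct product of the components $L_1,\dots,L_n$ of $G$ by a central $p'$-group.
So $P=P_1\times\dots\times P_n$, where $P_i$ is a defect group of $L_i$. We may assume
that $P_1\ne1$. Every element of $P$ is conjugate into $P_1$ and hence lies in a single
component. This forces $P=P_1$. Put $L=L_1$. An element of $G$ which conjugates one
nontrivial element of $P$ to another must normalise $L$.

We identify $P$ with its image in the simple group $S=L/\Z(L)$. By
Proposition~\ref{fusion} and Lemma~\ref{defect}(i) we have reached the following
situation.
\begin{itemize}
\item[(a)] $P$ is nonabelian of exponent $p>2$, and $\Z(P)\le P'$. Moreover
$|P|\ge p^4$, and $|P|\ge 3^6$ if $p=3$.
\item[(b)] All nontrivial elements of $P$ are conjugate under $\Aut(S)$.
\item[(c)] $\Z(L)$ is a $p'$-group, $P$ is the image of a defect group of $L$, and
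$P\in\Syl_p(\Ce_S(x))$ for a $p'$-element $x\in S$.
\end{itemize}
We go through the finite simple groups. By (a), $S$ is none of $B_2(2)'$, $G_2(2)'$,
${}^2G_2(3)'$, ${}^2F_4(2)'$, and we do not count these as groups of Lie type.

Let $S=\mathfrak A_n$. Then $P$ is a Sylow subgroup of $\Ce_{\mathfrak S_n}(x)$, which is
a direct product of groups $C_i\wr\mathfrak S_{m_i}$ with $p\nmid i$. Since $P$ is
nonabelian, some $m_i$ is at least $p^2$. But then $P$ has an element of order $p^2$,
contrary to (a).

Let $S$ be of Lie type in characteristic $r$. Write $S=\Oo^{r'}(\bS^F)$, where $\bS$ is a
simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Every
automorphism of $S$ extends to a bijective endomorphism of the algebraic group $\bS$
\cite[Theorems~2.5.1 and~2.5.4]{GLS}. Hence (b) implies:
\begin{itemize}
\item[(d)] $\dim\Ce_{\bS}(u)$ is the same for all $u\in P\setminus\{1\}$.
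\end{itemize}
If $r=p$, then Lemma~\ref{defect}(iii) gives $P=\bU^F$, where $\bU$ is the unipotent
radical of an $F$-stable Borel subgroup. Recall that $u$ is regular if
$\dim\Ce_{\bS}(u)$ equals the rank of $\bS$. The group $\bU^F$ contains a regular
element, whereas $[\bU,\bU]$ contains none (see \cite[\S5.1]{Ca}). Since
$1\ne P'\le[\bU,\bU]$, this contradicts (d).

There remain the classical and the exceptional groups with $r\ne p$, and the sporadic
groups. They are excluded in Propositions~\ref{classical}, \ref{exceptional}
and~\ref{sporadic} below.
\end{proof}

In the next three sections $S$, $L$, $P$ and $x$ are as in (a)--(c).

\section{Classical groups in non-describing characteristic}

All spaces in this section are finite vector spaces of characteristic $r\ne p$. They
carry a symplectic, hermitian or quadratic form, or the zero form in the linear case. The
symbol $\perp$ denotes an orthogonal direct sum. The next lemma is our substitute for the
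description of Sylow subgroups and defect groups by wreath products in \cite{We,FS}.

\begin{lem}\label{split}
Let $s$ be an isometry of a space $W$, and let $R$ be a noncyclic $p$-group of isometries
of $W$ commuting with $s$, where $p$ is odd. Then $W$ is an orthogonal direct sum of at
least two nonzero $s$-invariant subspaces, which are permuted by $R$ in orbits of length
$1$ or $p$. Each summand in an orbit of length $p$ has an isometry of order $p$ commuting
with $s$.
\end{lem}

\begin{proof}
Since $p$ is odd, $R$ has a normal subgroup $E\cong C_p\times C_p$
\cite[III.7.5]{Hu}. By coprime action,
\[
W=\Ce_W(E)\oplus\bigoplus_{Y}W_Y,\qquad W_Y=[\Ce_W(Y),E],
\]
where $Y$ runs over the $p+1$ subgroups of order $p$ in $E$. The sum is orthogonal,
because $\Ce_W(Y)$ is orthogonal to $[W,Y]$, and $[W,Y]$ contains $W_{Y'}$ for $Y'\ne Y$.
All summands are $s$-invariant, and at least two of the $W_Y$ are nonzero since $E$ is
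faithful. The group $R$ fixes $\Ce_W(E)$ and permutes the $W_Y$ as it permutes the
subgroups $Y$. Finally, $E$ induces a group of order $p$ on each nonzero $W_Y$.
\end{proof}

\begin{pro}\label{classical}
$S$ is not a classical group in characteristic $r\ne p$.
\end{pro}

\begin{proof}
Suppose otherwise. Let $V$ be the natural module and $I$ its full isometry group, so that
$S=\Omega/\Z(\Omega)$ with $\Omega=I'$. Lift $x$ to a $p'$-element $s\in\Omega$ and put
$C=\Ce_I(s)$. A $p$-element of $\Omega$ which commutes with $s$ modulo $\Z(\Omega)$
commutes with $s$, as the orders are coprime. So by (c) there is $D\in\Syl_p(C)$ such
that $D\cap\Omega$ maps onto $P$. In particular $D$ is nonabelian.

Write $V$ as an orthogonal direct sum of as many nonzero
$\langle D,s\rangle$-invariant subspaces as possible. On one of them $D$ induces a
noncyclic group, and we apply Lemma~\ref{split} to it. By maximality, some orbit has
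length $p$. We obtain a decomposition
\[
V=W_1\perp\dots\perp W_p\perp U
\]
into $s$-invariant subspaces, where $D$ stabilises $U$ and permutes the $W_i$
transitively. We number the $W_i$ so that some $g\in D$ maps $W_i$ to $W_{i+1}$ for all
$i<p$. Let $t$ act as $g$ on $W_1,\dots,W_{p-1}$, as $g^{1-p}$ on $W_p$, and trivially on
$U$. Then $t\in C$ has order $p$ and permutes the $W_i$ cyclically. The lemma also
provides $a\in C$ of order $p$ which stabilises $W_1$ and is trivial on the other
summands. Thus $\langle a,t\rangle\cong C_p\wr C_p$, and $at\in C$ has order $p^2$.

It follows that $D\not\cong P$, so $p$ divides $|I:\Omega|$ or $|\Z(\Omega)|$. Hence
$I=\mathrm{GL}_n(q)$ with $p\mid q-1$, or $I=\mathrm{GU}_n(q)$ with $p\mid q+1$. In both
cases $I$ contains a scalar $\omega$ of order $p$, and $\Omega$ consists of the elements
of determinant $1$.

The number of distinct eigenvalues of an element of $\Omega$, over an algebraic closure,
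depends only on its image in $S$. It is preserved by conjugation in $I$, by field
automorphisms and by the inverse transpose map, and hence by $\Aut(S)$. By (c), the image
of any $p$-element of $C\cap\Omega$ is conjugate into $P$. So (b) shows that all
nonscalar $p$-elements of $C\cap\Omega$ have equally many eigenvalues. Since $p$ is odd,
$t$ is one of these elements. Therefore
\begin{equation}\label{eigen}
\text{every nonscalar $p$-element of $C\cap\Omega$ has $p$ distinct eigenvalues.}
\end{equation}
The map which is $\omega$ on $W_1$, $\omega^{-1}$ on $W_2$ and $1$ on the other summands
lies in $C\cap\Omega$ and has three eigenvalues. Thus $p=3$.

Let $W_1=X\perp X'$ with $s$-invariant summands, where $X\ne0$ but $X'=0$ is allowed. The
map which is $\omega$ on $X+tX+t^2X$ and $1$ on $X'+tX'+t^2X'+U$ lies in $C\cap\Omega$
and has at most two eigenvalues. By \eqref{eigen} it is scalar. So $U=0$ and $X'=0$.
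Hence no $W_i$ is an orthogonal direct sum of two nonzero $s$-invariant subspaces.

Let $D_0$ be the kernel of the action of $D$ on $\{W_1,W_2,W_3\}$. By Lemma~\ref{split}
it induces a cyclic group on each $W_i$. Thus $D_0$ is abelian of rank at most $3$, and
$|D:D_0|=3$. As $P$ is a section of $D$ of exponent $3$, we get $|P|\le 3^4$, contrary
to (a).
\end{proof}

\section{Exceptional groups in non-describing characteristic}

\begin{lem}\label{count}
Let $Q$ be a finite group of exponent $p$ which acts linearly on a finite-dimensional
space $V$ over a field of characteristic $r\ne p$. If $\dim[V,u]=m$ for all
$u\in Q\setminus\{1\}$, then $|Q|$ divides $pm$.
\end{lem}

\begin{proof}
Let $\chi$ be the (Brauer) character of $V$. For each subgroup $R\le Q$ we have
\[
\sum_{u\in R}\bigl(\chi(1)-\chi(u)\bigr)=|R|\bigl(\dim V-\dim\Ce_V(R)\bigr)
=|R|\dim[V,R].
\]
Every nontrivial element of $Q$ lies in exactly one subgroup of order $p$. Summing over
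these subgroups gives
\[
|Q|\dim[V,Q]=\frac{|Q|-1}{p-1}\cdot pm,
\]
and the first factor on the right is prime to $p$.
\end{proof}

The exceptional groups include ${}^3D_4(q)$ and the Suzuki and Ree groups.

\begin{pro}\label{exceptional}
$S$ is not an exceptional group of Lie type in characteristic $r\ne p$.
\end{pro}

\begin{proof}
Suppose otherwise, and let $V$ be the Lie algebra of $\bS$. An element
$u\in P\setminus\{1\}$ is semisimple, so it lies in a maximal torus $\bT$. Let $\Phi$ be
the root system with respect to $\bT$. The group $\Ce_{\bS}(u)^\circ$ is generated by
$\bT$ and the root subgroups for the roots $\alpha$ with $\alpha(u)=1$
\cite[\S3.5]{Ca}. Hence
\[
m:=\dim[V,u]=|\{\alpha\in\Phi:\alpha(u)\ne1\}|=\dim\bS-\dim\Ce_{\bS}(u).
\]
This number is positive as $\Z(\bS)=1$, it is even as $\Phi=-\Phi$, and it is independent
of $u$ by (d). Lemma~\ref{count} shows that it is divisible by the odd number $|P|/p$,
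which is at least $125$ by (a). Thus $250\le m\le|\Phi|\le 240$, a contradiction.
\end{proof}

\section{Sporadic groups}

Call an integer \textit{large} if it is divisible by $p^4$, and by $3^6$ in case $p=3$.
We quote three facts about a sporadic simple group $S$ and an odd prime $p$. They concern
only centralisers of elements of prime order, and can be read off from \cite{Atlas} and
\cite[Table~5.3]{GLS}. The notation is that of \cite{Atlas}.
\begin{itemize}
\item[(S1)] If $|S|$ is large, then $S$ has two elements of order $p$ whose centralisers
have different orders. The groups in question are $McL$, $Suz$, $Co_1$, $Co_2$, $Co_3$,
$Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, $HN$, $Ly$, $Th$, $B$, $M$ for $p=3$; they are $Co_1$,
$HN$, $Ly$, $B$, $M$ for $p=5$; and there is only $M$ for $p=7$.
\item[(S2)] If $|\Ce_S(y)|$ is large for some $y$ of prime order different from $p$, then
either $p=3$ and $S\in\{Fi_{22},Fi_{23},Fi_{24}',B,M\}$, or $p=5$ and $S=M$.
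\item[(S3)] Let $(S,p)$ be one of the six pairs in (S2), and let $z\in S$ have order $p$.
Then $\Fit^*(\Ce_S(z))$ is a $p$-group, except in the following cases.
\end{itemize}
\[
\begin{array}{ccl|ccl}
S & z & \Ce_S(z) & S & z & \Ce_S(z)\\ \hline
Fi_{22}  & 3A & 3\times U_4(3){:}2   & B & 3A & 3\times Fi_{22}{:}2\\
Fi_{23}  & 3A & 3\times O_7(3)       & M & 3A & 3{\cdot}Fi_{24}'\\
Fi_{24}' & 3A & 3\times O_8^+(3){:}3 & M & 3C & 3\times Th\\
Fi_{24}' & 3E & 3^2\times G_2(3)     & M & 5A & 5\times HN
\end{array}
\]

\begin{pro}\label{sporadic}
$S$ is not a sporadic group.
\end{pro}

\begin{proof}
Suppose otherwise. By (a), $|P|$ is large. By (b) and (S1), $P$ is not a Sylow subgroup
of $S$. So $x\ne1$, and (S2) applies to a power of $x$ of prime order. Let
$1\ne z\in\Z(P)$. By Lemma~\ref{defect}(ii), $z$ appears in the table. Moreover
$z\in P'\le\Ce_S(z)'$ by (a). This leaves only $S=M$, $p=3$ and
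$\Ce_S(z)=3{\cdot}Fi_{24}'$.

The Schur multiplier of $M$ is trivial, so $L=S$. By (D2) and (D4), the group
$Q=P/\langle z\rangle$ is a defect group of $K=Fi_{24}'$. It has exponent $3$ and order
at least $3^5$. Each of the groups $K$, $O_8^+(3)$ and $G_2(3)$ has elements of order $9$
\cite{Atlas}. In particular $Q\notin\Syl_3(K)$. Let $1\ne w\in\Z(Q)$. By
Lemma~\ref{defect}(ii) and (S3), $\Ce_K(w)$ has a normal subgroup $J$ of index $9$ which
is isomorphic to $O_8^+(3)$ or $G_2(3)$. Then $Q\cap J\ne1$, and $Q\cap J$ is a defect
group of $J$ by (D2) and (D3). Lemma~\ref{defect}(iii) gives $Q\cap J\in\Syl_3(J)$. So
$Q$ has an element of order $9$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Consequences}

As observed in \cite{HKKS}, the extraspecial case can occur for only two primes.

\begin{cor}
If the group $P$ in Theorem~\ref{main} is nonabelian, then $p\in\{3,5\}$.
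\end{cor}

\begin{proof}
The group $P$ is extraspecial of order $p^3$ and exponent $p$. By the classification of
Ruiz and Viruel \cite{RV}, either $p\in\{3,5\}$, or $p=7$ and $\cF$ is one of their three
exotic fusion systems. Kessar and Stancu \cite{KS} proved that these three are not fusion
systems of blocks.
\end{proof}

In \cite[Section~7]{HKKS} it is also deduced from Theorem~\ref{main} that a block $B$
with $k(B)-l(B)=1$, or with $k(B)=3$, has elementary abelian defect groups.

\end{document}
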